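\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\smallskip}

\title{Optimal localisation of perturbations of a constant flow\\ in the Aw-Rascle-Zhang model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study perturbations of a constant flow of the Aw-Rascle-Zhang model with relaxation that are small in $C^1$ only. We prove that they decay like $t^{-1/2}$ if and only if an explicit exponential of the primitive of the initial density perturbation is a doubling weight. For all such data, including integrable ones of any mass, the solution and its derivatives obey the pointwise Gaussian estimate of the linearised problem, with no loss of decay or of regularity. This improves a theorem of Ghoul, Masmoudi and Pacherie. The estimate can fail as soon as the mass is infinite. The results extend to general $2\times2$ systems with relaxation.
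\end{abstract}

\section{Introduction and presentation of the results}

\subsection{The model}

In the Aw-Rascle-Zhang model \cite{AR,Zh}, the density $\rho$ and the speed $u$ of the traffic solve
\begin{equation}\label{arz}
\dt\rho+\dx(\rho u)=0,\qquad (\dt+u\dx)(u+h(\rho))=\frac{U(\rho)-u}{\tau},\qquad x\in\R,\ t\ge0,
\end{equation}
where $\tau>0$, $U(\rho)=U_f(1-\rho)$ with $U_f>0$, and $h$ is smooth and increasing on $(0,1)$. We fix $\rho_0\in(0,1)$ satisfying the subcharacteristic condition $h'(\rho_0)>U_f$, and work in the frame moving at the speed $\lambda_*=U(\rho_0)-\rho_0U_f$. The perturbation is
\[ q(x,t)=\rho(x+\lambda_*t,t)-\rho_0,\qquad v(x,t)=u(x+\lambda_*t,t)-U(\rho_0). \]
In this frame the characteristic speeds are
\[ \lambda_1=\rho_0U_f+v,\qquad \lambda_2=\rho_0U_f+v-(\rho_0+q)h'(\rho_0+q), \]
and their values at $q=v=0$ are $\lambda_1^0>0>\lambda_2^0$. We write $(q_0,v_0)$ for the initial data and
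\[ w_k=\sum_{l=0}^k\big(|q_0^{(l)}|+|v_0^{(l)}|\big). \]
The space $C^k(\R)$ consists of the functions with bounded continuous derivatives of orders $0$ to $k$. No decay at infinity is implied.

\subsection{Previous results on the stability of constant flows}

The study of $2\times2$ relaxation systems near equilibrium goes back to Liu \cite{Liu}, and Chern \cite{Ch} proved that small, well localised perturbations converge to a diffusion wave. For general systems, $L^p$ decay rates are known for small data in $L^1\cap H^s$ \cite{BHN}, pointwise bounds for small data with algebraic decay \cite{Ze,ZC}, and global existence and decay in critical Besov spaces \cite{CD}. For semilinear systems, whose characteristic speeds are constant, see \cite{LN,UK}. Global $C^1$ solutions and the formation of shocks are studied in \cite{Ni,YZ,LL}.

Ghoul, Masmoudi and Pacherie \cite{GMP} located the perturbation in terms of the initial data themselves. For the linearised system they proved \cite[Proposition 1.4]{GMP} that
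\begin{equation}\label{lin}
|\dt^n\dx^k(q,v)(x,t)|\le\frac{K}{(1+t)^{\frac12+\frac k2+n}}\int_{\lambda_2^0t}^{\lambda_1^0t}e^{-a\frac{y^2}{1+t}}w_0(x-y)\,dy+Ke^{-bt}\sum_{i=1}^2w_{k+n}(x-\lambda_i^0t).
\end{equation}
Their main result is the following weaker estimate for the nonlinear system.

\begin{theorem}[{\cite[Theorem 1.5]{GMP}}]\label{old}
Let $\eta>0$, and let $(q_0,v_0)$ be small enough in $W^{2,1}(\R)\cap C^2(\R)$, depending on $\eta$. Then the solution is global and, for $k+n\le2$,
\[ |\dt^n\dx^k(q,v)(x,t)|\le\frac{K}{(1+t)^{\gamma(k,n)}}\int_{(\lambda_2^0-\delta)t}^{(\lambda_1^0+\delta)t}e^{-a\frac{y^2}{1+t}}w_2(x-y)\,dy+Ke^{-bt}\sum_{i=1}^2\sup_{|y|\le\delta t}w_2(x-\lambda_i^0t+y). \]
Here $\delta$ tends to $0$ with the size of the data, $\gamma(0,0)=\frac12$, $\gamma(0,1)=\frac32-\eta$, and $\gamma(k,n)=1-\eta$ otherwise.
\end{theorem}

They expect the loss on second derivatives to drop to $t^\eta$ if more derivatives are small, and the theorem to extend to other systems. We show that there is no loss at all, at any order.

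\subsection{The perturbations with diffusive decay}

A positive function $\psi$ is \emph{doubling} with constant $D$ if $\int_{x-2r}^{x+2r}\psi\le D\int_{x-r}^{x+r}\psi$ for all $x\in\R$ and $r>0$. Set
\[ \psi_0(x)=\exp\Big(\kappa\int_0^xq_0(y)\,dy\Big),\qquad \kappa=\frac1{\tau\rho_0^2\,(h'(\rho_0)-U_f)}. \]

\begin{theorem}\label{decay}
There are $\varepsilon_0,C>0$, depending only on the system and on $\rho_0$, with the following property. If $\varepsilon=\|(q_0,v_0)\|_{C^1}\le\varepsilon_0$, then \eqref{arz} has a unique global classical solution, $\|(q,v)(t)\|_{C^1}\le C\varepsilon$, and the following are equivalent:
\begin{itemize}
\item[(i)] $\psi_0$ is doubling;
\item[(ii)] $\sup_{t\ge0}\sqrt{1+t}\,\|(q,v)(t)\|_{L^\infty}<\infty$.
\end{itemize}
The doubling constant and the supremum are each bounded in terms of the other.
\end{theorem}

The existence part is classical in nature; the new point is the equivalence. Condition (i) does not involve $v_0$. It holds whenever $q_0$ has a bounded primitive, for instance if $q_0\in L^1$, with any norm, or if $q_0$ is periodic with mean zero. It also allows unbounded primitives. For $q_0=\frac\sigma\kappa\frac{x}{R^2+x^2}$ with $R$ large, $\psi_0$ is a multiple of $(R^2+x^2)^{\sigma/2}$, so (ii) holds exactly when $\sigma>-1$.

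\subsection{The nonlinear localisation}

Let $X_i(s)=X_i(s;x,t)$ be the $i$-th characteristic through $(x,t)$, that is $X_i'(s)=\lambda_i(X_i(s),s)$ and $X_i(t)=x$. Let $y_i=X_i(0;x,t)$ be its foot. Our main result is the following.

\begin{theorem}\label{main}
There are $a,b>0$, depending only on the system and on $\rho_0$, with the following property. Suppose that $\|(q_0,v_0)\|_{C^1}\le\varepsilon_0$, that $\psi_0$ is doubling with constant $D$, and that $(q_0,v_0)\in C^N(\R)$ for some $N\ge1$. Then for all $k+n\le N$, $x\in\R$ and $t\ge0$,
\begin{equation}\label{est}
|\dt^n\dx^k(q,v)(x,t)|\le\frac{K}{(1+t)^{\frac12+\frac k2+n}}\int_{y_1}^{y_2}e^{-a\frac{(x-y)^2}{1+t}}w_0(y)\,dy+Ke^{-bt}\sum_{i=1}^2w_{k+n}(y_i),
\end{equation}
where $K$ depends on the data only through $N$, $D$ and a bound for $\|(q_0,v_0)\|_{C^N}$.
\end{theorem}

This is \eqref{lin} with the true characteristics in place of the straight ones. Some comments follow.
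\begin{itemize}
\item We have $D\le2e^{\kappa\|q_0\|_{L^1}}$ and $|y_i-x+\lambda_i^0t|\le\min(C\varepsilon t,K\sqrt t)$, so Theorem \ref{main} contains Theorem \ref{old}. For second derivatives the exponent $1-\eta$ becomes $\frac32$, $2$ or $\frac52$, and no derivative of the data remains in the integral.
\item The threshold $\varepsilon_0$ is independent of $D$ and $N$. Neither the mass nor the higher derivatives have to be small.
\item All the exponents are optimal. For compactly supported data with $\int q_0\ne0$, conservation of mass and \eqref{est} give $\|q\|_{L^1}\le K$ and $\|q\|_{L^\infty}\ge c(1+t)^{-1/2}$. By interpolation $\|\dx^kq\|_{L^\infty}\ge c(1+t)^{-(1+k)/2}$. A better rate for $\dt^n\dx^kq$ would contradict this after $n$ integrations from $t=\infty$.
\end{itemize}

The linear estimate \eqref{lin} needs no condition at infinity, so one could hope that \eqref{est} holds for all data that are small in $C^1$. This is false, however slowly the mass diverges.

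\begin{proposition}\label{fail}
Suppose that $\|(q_0,v_0)\|_{C^1}\le\varepsilon_0$, that $q_0$ has constant sign, and that $|v_0|\le K_0|q_0|$ and $|q_0(x)|\le K_0/(1+|x|)$ for some $K_0$. Then \eqref{est} holds for $k+n\le1$, with some $a,b,K>0$, if and only if $q_0\in L^1(\R)$.
\end{proposition}

We do not characterise \eqref{est} among all data: a nearby constant equilibrium satisfies it trivially, although it violates (i). We do not treat solutions with shocks either.

\subsection{Other systems with relaxation}

Consider a smooth system
\begin{equation}\label{gen}
\dt\rho+\dx F_1(\rho,p)=0,\qquad \dt p+\dx F_2(\rho,p)=R(\rho,p)
\end{equation}
near a state $(\rho_0,p_0)$ where $R=0$ and $\partial_pR=-1/\tau<0$. Let $F_*(\rho)$ be the value of $F_1$ on the equilibrium curve $\{R=0\}$, and $\lambda_*=F_*'(\rho_0)$. We assume the subcharacteristic condition: the characteristic speeds are $\lambda_*+\lambda_i$, with $\lambda_1^0>0>\lambda_2^0$ at $(\rho_0,p_0)$. In the moving frame let $q=\rho-\rho_0$, and let $v$ be such that $(q,v)$ are smooth coordinates centred at $(\rho_0,p_0)$. Put
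\[ \beta=\tfrac12F_*''(\rho_0),\qquad \nu=-\tau\lambda_1^0\lambda_2^0,\qquad \kappa=-\beta/\nu. \]
System \eqref{arz} is the case $p=\rho(u+h(\rho))$, with $\beta=-U_f$ and the same $\kappa$ as before.

\begin{theorem}\label{general}
If $\beta\ne0$, Theorems \ref{decay} and \ref{main} and Proposition \ref{fail} hold for \eqref{gen}. If $\beta=0$, global existence still holds, and so does Theorem \ref{main} with the doubling condition replaced by $\sup_x|\int_0^xq_0|\le D$.
\end{theorem}

\subsection{Plan of the proofs}

We work with \eqref{gen} throughout, and we do not use the explicit kernel of \cite{GMP}. In Section \ref{s2} we write the system in a form that has a comparison principle, a structure used for semilinear relaxation in \cite{Na}.

Section \ref{s3} contains three linear estimates. The first bounds the derivatives at a point by an $L^1$ norm and by the data at the two feet. It iterates the elimination of transversal derivatives used in \cite{La,Ni}; see \cite{Ba} for recent $L^\infty$ damping estimates. The second combines Bernstein's method with a pointwise version of the cross term of \cite{SK}, and gains $t^{-1/2}$ for each space derivative. The third gains $t^{-1}$ for each time derivative. The last two need smooth coefficients. In Section \ref{s4} we show that at late times a $C^N$ solution is extremely close to a smooth one, which avoids any loss of derivatives.

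Section \ref{s5} proves Theorem \ref{decay}. A maximum principle for the primitive of $q$ gives enough decay to justify the Cole-Hopf transformation. That transformation was applied to non-localised perturbations of wave trains in \cite{dR,AdR}, and heat extensions of doubling weights appear in \cite{FKP}.

Section \ref{s6} proves Theorem \ref{main}. We view the solution as solving a linear system, chosen so that its flow is bounded in $L^1$. We then bound the kernel of this flow by an interpolation in the spirit of Nash \cite{Nash} and the exponential weights of Davies \cite{Da}. Proposition \ref{fail} is proved in Section \ref{s7}.

Constants $c,C$ depend on the system and on the order of differentiation under consideration. Constants $K$ may also depend on the bounds assumed in the statement being proved. We decrease $\varepsilon_0$ finitely many times, in a way that depends only on the system.

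\section{Reformulation of the equation and global existence}\label{s2}

For $i\in\{1,2\}$ let $i'=3-i$ and $D_i=\dt+\lambda_i\dx$. For a pair $f=(f_1,f_2)$ we write
\[ |f|=\max_i|f_i|,\qquad |f|_k=\sum_{l\le k}|\dx^lf|,\qquad \hat f=f_1-f_2. \]
Functions of pairs, such as $f^2$, and inequalities between pairs are taken componentwise. For $\alpha=(k,n)$ we set $\partial^\alpha=\dx^k\dt^n$, $|\alpha|=k+n$ and $[\alpha]=k+2n$.

\subsection{Riemann invariants}

In the moving frame $\dt q+\dx J=0$, where $J=F_1-F_1(\rho_0,p_0)-\lambda_*q$. A superscript $0$ denotes the value at the constant state.

\begin{lemma}\label{normal}
There are smooth coordinates $z=(z_1,z_2)$ centred at the constant state in which the system reads
\begin{equation}\label{z}
\cL z=0,\qquad\text{where}\quad(\cL f)_i=D_if_i+a_i(f_i-f_{i'})
\end{equation}
and $\lambda_i,a_i$ are smooth functions of $z$. With $\pi_i=\partial q/\partial z_i$ and $\ell=\tau(\lambda_1^0-\lambda_2^0)$, we have
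\begin{gather*}
q(\zeta,\zeta)=\zeta,\qquad J_*(\zeta):=J(\zeta,\zeta)=\beta\zeta^2+O(\zeta^3),\qquad \partial J/\partial z_i=\lambda_i\pi_i,\qquad \pi_1a_1=\pi_2a_2,\\
a_1^0=\lambda_1^0/\ell,\qquad a_2^0=-\lambda_2^0/\ell,\qquad a_1^0+a_2^0=1/\tau,\qquad \pi_i^0=\tau a_{i'}^0.
\end{gather*}
\end{lemma}

\begin{proof}
Take Riemann invariants vanishing at the constant state, so that $D_iz_i=R\,\partial_pz_i$. The vector $\partial(\rho,p)/\partial z_i$ is an $i$-th right eigenvector, whence $\partial J/\partial z_i=\lambda_i\pi_i$. Parametrise the equilibrium curve as $z_i=Z_i(q)$. Differentiating $q$ and $J$ along it gives $\sum\pi_i^0Z_i'(0)=1$ and $\sum\lambda_i^0\pi_i^0Z_i'(0)=0$. Hence $\pi_i^0Z_i'(0)=|\lambda_{i'}^0|/(\lambda_1^0-\lambda_2^0)\ne0$, and we may replace $z_i$ by $Z_i^{-1}(z_i)$. Then $R$ vanishes on the diagonal, which gives \eqref{z}. The equation for $q$ has no source, so $\pi_1a_1=\pi_2a_2$. The trace of the linearised source does not depend on the coordinates, so $a_1^0+a_2^0=1/\tau$. The other formulas follow.
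\end{proof}

We also use $\cL$ for linear operators of the form \eqref{z} with given coefficients $\lambda_i(x,t)$, $a_i(x,t)$. These are always of class $C^1$ and uniformly close to $\lambda_i^0,a_i^0$. We fix $b=\frac14\min(a_1^0,a_2^0)$ and note that
\begin{equation}\label{sq}
\cL(f^2)_i=2f_i(\cL f)_i-a_i\hat f^2.
\end{equation}

A solution $z$ of \eqref{z} also satisfies $\cM_zz=0$, where
\begin{equation}\label{M}
(\cM_zf)_i=(\cL f)_i+c_*(z_1f_2-z_2f_1)=D_if_i+\tilde a_i(f_i-f_{i'})+c_*\hat zf_i,
\end{equation}
with $\tilde a_1=a_1-c_*z_1$ and $\tilde a_2=a_2+c_*z_2$. For reasons that appear in Lemma \ref{L1}, we choose
\begin{equation}\label{cstar}
c_*=\frac\tau2(k_1+k_2),\qquad k_i=-\frac1\ell\,\frac{d}{d\zeta}(\lambda_ia_{i'})(\zeta,\zeta)\Big|_{\zeta=0}.
\end{equation}

\subsection{The comparison principle}

\begin{lemma}\label{comp}
Let $\gamma\ge0$ be a continuous function of time, and let $f,g$ be pairs of class $C^1$ on $\R\times[s,t]$ with
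\[ (\cL f)_i-\gamma\max(f_1,f_2)\le(\cL g)_i-\gamma\max(g_1,g_2),\qquad i=1,2. \]
If $f\le g$ on $[X_1(s),X_2(s)]$ at time $s$, then $f\le g$ at $(x,t)$.
\end{lemma}

\begin{proof}
The difference $d=f-g$ satisfies $D_id_i+a_id_i\le(a_i+\gamma)\max(d_1,d_2,0)$. Backward characteristics do not leave the compact region between $X_1$ and $X_2$. Let $Y(r)$ be the maximum of $d_1,d_2,0$ on its section at time $r$. Integrating along characteristics gives $Y(r)\le K\int_s^rY$, so $Y=0$.
\end{proof}

In particular $\|z(t)\|_{L^\infty}$ is nonincreasing for small solutions of \eqref{z}.

\subsection{Global existence}

We use the classical local theory \cite{LiYu}. Data in $C^1(\R)$ with small values give a unique $C^1$ solution, which continues as long as it stays small in $L^\infty$ and bounded in $C^1$. If the data are in $C^m(\R)$, so is the solution, and $\dx^mz_i$ satisfies the differentiated equation along the $i$-th characteristics. The same regularity holds for linear diagonal systems with $C^m$ coefficients.

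\begin{lemma}\label{glob}
For $m\ge1$ there is $\varepsilon_m>0$ such that, if $z(s)\in C^m(\R)$ and $\|z(s)\|_{C^1}\le\varepsilon_m$, then the solution exists for all $t\ge s$ and
\begin{equation}\label{damp}
\|z(t)\|_{C^m}\le Ce^{-b(t-s)}\|z(s)\|_{C^m}+C\|z(s)\|_{L^\infty}.
\end{equation}
If only $\|z(s)\|_{C^1}\le\varepsilon_1$, then $\|z(t)\|_{C^m}\le Ce^{C(t-s)}\|z(s)\|_{C^m}$.
\end{lemma}

\begin{proof}
By the interpolation inequalities between $C^k$ norms, for $k\le m$,
\begin{equation}\label{moser}
D_i\dx^kz_i=a_i^0\dx^k(z_{i'}-z_i)+O(\|z\|_{C^1}\|z\|_{C^k}).
\end{equation}
Let $P_i=\dx^mz_i-a_i^0(\lambda_i^0-\lambda_{i'}^0)^{-1}\dx^{m-1}z_{i'}$. Since $D_i=D_{i'}+(\lambda_i-\lambda_{i'})\dx$,
\[ |D_iP_i+a_i^0P_i|\le C\|z\|_{C^{m-1}}+C\|z\|_{C^1}\|z\|_{C^m}. \]
By interpolation, $\|z\|_{C^m}$ is comparable to $\|P\|_{L^\infty}+\|z\|_{L^\infty}$, and the right-hand side is at most $b\|P\|_{L^\infty}+C\|z\|_{L^\infty}$ while $\|z\|_{C^1}$ is small. During that time Gronwall's lemma gives \eqref{damp}. For $m=1$ a continuity argument shows that the solution is global with $\|z(t)\|_{C^1}\le C\|z(s)\|_{C^1}$. This gives \eqref{damp} for every $m$. The last claim follows from \eqref{moser}.
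\end{proof}

This proves the first part of Theorem \ref{decay}.

\section{Estimates on linear systems with variable coefficients}\label{s3}

For $|\theta|\le\theta_0$ let
\[ W(x,t)=e^{\theta x+A\theta^2t},\qquad \|f(t)\|_{L^p_\theta}=\big\||f|/W\big\|_{L^p(\R)},\qquad \|f(t)\|_{C^k_\theta}=\big\||f|_k/W\big\|_{L^\infty(\R)}. \]
The constant $A$ is large and depends only on the system. We then take $\theta_0\le1/(4\ell)$ so small that $|D_iW|\le bW$. All estimates are uniform in $\theta$.

\subsection{Estimates along the two characteristics}

\begin{lemma}\label{char}
Let $f,S$ be of class $C^N$ on $\R\times[s,t]$, with $D_if_i=B_{i1}f_1+B_{i2}f_2+S_i$. Suppose that the space-time $C^N$ norms of $\lambda_i,B_{ij}$ are at most $K_0$, and that $B_{ii}+N|\dx\lambda_i|\le-3b$ at times later than $s+K_0$. Then for $k\le N$,
\begin{equation}\label{D1}
|f|_k(x,t)\le K\sum_i\Big(e^{-2b(t-s)}|f|_k(X_i(s),s)+\int_s^te^{-2b(t-r)}\big(|f_{i'}|+|S|_k\big)(X_i(r),r)\,dr\Big).
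\end{equation}
If $f$ has compact support, then also
\begin{multline}\label{D2}
|f|_k(x,t)\le Ke^{-2b(t-s)}\sum_i|f|_k(X_i(s),s)\\
+KW(x,t)\Big(e^{-b(t-s)}\|f(s)\|_{L^1_\theta}+\int_s^te^{-b(t-r)}\big(\|f\|_{L^1_\theta}+\|S\|_{L^1_\theta}+\|S\|_{C^k_\theta}\big)(r)\,dr\Big).
\end{multline}
\end{lemma}

\begin{proof}
Here a coefficient is said to be in $C^l$ if its space-time $C^l$ norm is at most $K$. We construct, by induction on $k$, expressions
\[ P^k=\dx^kf_1+\sum_{l<k}c_{kl}\,\dx^lf_2,\qquad c_{kl}\in C^{l+1}, \]
such that
\begin{equation}\label{P}
\big|(D_1-B_{11}+k\dx\lambda_1)P^k\big|\le K\Big(|f_2|+|S|_k+\sum_{l<k}|P^l|\Big).
\end{equation}
Take $P^0=f_1$. For $k\ge1$ start from $Q=\dx^kf_1$. Up to $\dx^kS_1$, the quantity $(D_1-B_{11}+k\dx\lambda_1)Q$ is a combination of the $\dx^lf_2$, $l\le k$, with coefficients in $C^l$, and of the $\dx^lf_1$, $l<k$, with coefficients in $C^{\max(l-1,0)}$. Express the latter through the $P^l$. Modulo terms allowed in \eqref{P}, we are left with $\sum_{l=1}^je_l\,\dx^lf_2$, where $j=k$ and $e_l\in C^l$. Put $\tilde e=e_j/(\lambda_1-\lambda_2)\in C^j$. Then
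\[ D_1(\tilde e\,\dx^{j-1}f_2)=e_j\,\dx^jf_2+(D_1\tilde e)\,\dx^{j-1}f_2+\tilde e\,D_2\dx^{j-1}f_2. \]
By the equation, the last term is $\tilde e\,\dx^{j-1}S_2$ plus a combination of the $\dx^lf$, $l<j$, with coefficients in $C^l$. So subtracting $\tilde e\,\dx^{j-1}f_2$ from $Q$ leaves a remainder of the same form with $j-1$ in place of $j$. After $k$ steps we obtain $P^k$.

The inequalities \eqref{P} form a triangular system along $X_1$, damped at rate $3b$ after time $s+K_0$. Hence the $|P^l(x,t)|$, $l\le k$, are bounded by the term $i=1$ of \eqref{D1}. The same construction applies along $X_2$. The two families of expressions determine the $\dx^lf(x,t)$ triangularly, and \eqref{D1} follows.

Next, the function $\varphi=e^{br}|f_2|/W$ of $(y,r)$ satisfies $\partial_r\varphi+\partial_y(\lambda_2\varphi)\le Ke^{br}(|f|+|S|)/W$. Integrating over $\{y>X_1(r),\ s<r<t\}$ gives
\[ \int_s^t\big((\lambda_1-\lambda_2)\varphi\big)(X_1(r),r)\,dr\le e^{bs}\|f(s)\|_{L^1_\theta}+K\int_s^te^{br}\big(\|f\|_{L^1_\theta}+\|S\|_{L^1_\theta}\big)dr. \]
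We treat $f_1$ in the same way on $\{y<X_2(r)\}$. Since $W(X_i(r),r)\le e^{b(t-r)}W(x,t)$, \eqref{D2} follows from \eqref{D1}.
\end{proof}

\subsection{Decay of the space derivatives}

\begin{lemma}\label{bern}
Let $m\ge1$ and let $\omega>0$ be small. Let $g$ be a smooth solution of $\cL g+Vg=0$ on $\R\times[s,t]$, bounded in $C^m_\theta$, where $V$ is scalar. Suppose that at each time $r\in[s,t]$, for $k\le m$,
\[ |\dx^k(\lambda_i-\lambda_i^0)|+|\dx^k(a_i-a_i^0)|+(1+r-s)^{1/2}|\dx^kV|\le\omega(1+r-s)^{-k/2}. \]
Then for $k\le m$,
\[ \|\dx^kg(t)\|_{L^\infty_\theta}\le C(1+t-s)^{-k/2}e^{C\omega^2(t-s)}\|g(s)\|_{C^m_\theta}. \]
\end{lemma}

\begin{proof}
Take $s=0$. Let $g^k=\dx^kg$, $S^k=\cL g^k$ and $\sigma=1+\eta r$, with $\eta\in(0,1)$ chosen below. Define pointwise
\[ Y^2=\sum_{k\le m}\sigma^k|g^k|^2,\qquad Z^2=\sum_{k\le m}\sigma^k(\hat g^k)^2. \]
Leibniz's rule gives $\sigma^{k/2}|S^k|\le C\omega(\sigma^{-1/2}Y+Z)$. Subtracting the two equations for $g^{k-1}$ gives
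\[ D_i\hat g^{k-1}=-(a_1+a_2)\hat g^{k-1}-(\lambda_1-\lambda_2)g^k_{i'}+\hat S^{k-1}. \]
Now $\cL(\hat g^{k-1}g^k)_i=\hat g^{k-1}S_i^k+g_i^kD_i\hat g^{k-1}$ and $2g_1^kg_2^k\ge|g^k|^2-(\hat g^k)^2$. Therefore
\begin{equation}\label{cross}
\cL(\sigma^{k-1}\hat g^{k-1}g^k)_i\le-c\,\sigma^{k-1}|g^k|^2+CZ^2+C\omega Y(\sigma^{-1/2}Y+Z),
\end{equation}
with constants independent of $\eta$. Consider the pair
\[ E=\sum_{k=0}^m\sigma^k(g^k)^2+\eta'\sum_{k=1}^m\sigma^{k-1}\hat g^{k-1}g^k. \]
By \eqref{sq}, the first sum contributes to $(\cL E)_i$ at most
\[ -a_iZ^2+m\eta\sum_{k\ge1}\sigma^{k-1}|g^k|^2+C\omega Y(\sigma^{-1/2}Y+Z). \]
Choose $\eta'$ small, then $\eta$ much smaller. Then $\max(E_1,E_2)$ is comparable to $Y^2$, and by \eqref{cross}
\[ (\cL E)_i\le-cZ^2+C\omega Y(\sigma^{-1/2}Y+Z)\le C(\omega\sigma^{-1/2}+\omega^2)\max(E_1,E_2). \]
Let $\overline W=W^2\,(1,1+2\ell\theta)$. Since $\lambda_1^0=\ell a_1^0$ and $\lambda_2^0=-\ell a_2^0$, we have
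\[ (\cL\overline W)_i\ge(A\theta^2-C\theta^2-C\omega|\theta|)W^2, \]
with $C$ independent of $m$. For $A$ large this is at least $-C\omega^2\overline W_i$. Lemma \ref{comp} now gives
\[ E\le C\|g(0)\|_{C^m_\theta}^2\exp\Big(C\int_0^t(\omega\sigma^{-1/2}+\omega^2)\,dr\Big)\overline W, \]
and the integral is at most $C(1+\omega^2t)$.
\end{proof}

\subsection{Decay of the time derivatives}

\begin{lemma}\label{time}
Let $m\ge1$, $M=3m+1$ and $0<\omega\le1$. On $\R\times[s,t]$, let $z$ be a small smooth solution of \eqref{z} and $g$ a smooth solution of $\cM_zg=0$. Suppose that $|\dx^kz|\le K_0\omega^{1+k}$ and $|\dx^kg|\le K_0\omega^kW$ for $k\le M$. Then at times in $[s+\omega^{-1},t]$,
\[ |\partial^\alpha g|\le K\omega^{[\alpha]}W,\qquad|\partial^\alpha\hat g|\le K\omega^{1+[\alpha]}W\qquad\text{for }|\alpha|\le m. \]
\end{lemma}

\begin{proof}
The hypotheses also hold with $(z/\omega,1)$ in place of $(g,W)$, and we treat both cases together. For $\alpha=(k,n)$ let $[\alpha]_j=k+\min(2n,j)$. We prove by induction on $j\le2m$ that, in both cases,
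\begin{equation}\label{Hj}
|\partial^\alpha g|\le K\omega^{[\alpha]_j}W\qquad\text{for }|\alpha|\le M-j,\text{ after time }s+j/(M\omega).
\end{equation}
For $j=0$ this follows from the equations by induction on $n$.

Assume \eqref{Hj}. Since $[\,\cdot\,]_j$ is subadditive, $|\partial^\alpha F(z)|\le K\omega^{1+[\alpha]_j}$ for any smooth $F$ with $F(0)=0$. Let $\bar g=\pi_1^0g_1+\pi_2^0g_2$, and let $F$ stand for various such functions. By Lemma \ref{normal},
\begin{align*}
\dt\hat g+\hat g/\tau&=-\lambda_1\dx g_1+\lambda_2\dx g_2+F(z)\hat g,\\
\dt\bar g&=-\pi_1^0\lambda_1^0\dx\hat g+F(z)\cdot\dx g+F(z)\hat g-c_*\hat zg_1.
\end{align*}
Apply $\partial^\alpha$ to the first equation, with $|\alpha|\le M-j-1$. The right-hand side is $O(\omega^{1+[\alpha]_j}W)$, and $W$ is nondecreasing in time. After a further time $1/(M\omega)$, the initial term is smaller than any power of $\omega$, so
\begin{equation}\label{hat}
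|\partial^\alpha\hat g|\le K\omega^{1+[\alpha]_j}W,\qquad|\partial^\alpha\hat z|\le K\omega^{2+[\alpha]_j}.
\end{equation}
The second equation then gives $|\partial^\alpha\dt\bar g|\le K\omega^{2+[\alpha]_j}W$ for $|\alpha|\le M-j-2$. As $g$ is a linear combination of $\hat g$ and $\bar g$, we obtain \eqref{Hj} for $j+1$ when $n\ge1$. For $n=0$ it is the hypothesis. The lemma follows from \eqref{Hj} and \eqref{hat} with $j=2m$.
\end{proof}

\section{Approximation by a smooth solution}\label{s4}

\begin{proposition}\label{approx}
Let $1\le N\le m$, and let $\omega>0$ be small, depending on $m$. If $z$ solves \eqref{z} and $\|z(s)\|_{C^N}\le\omega$, there is a smooth solution $z^\sharp$ of \eqref{z} such that, for $t\ge s+\omega^{-2}$,
\begin{align}
|\partial^\alpha z^\sharp|\le C\omega^{1+[\alpha]},\qquad|\partial^\alpha\hat z^\sharp|&\le C\omega^{2+[\alpha]}&&\text{for }|\alpha|\le m,\label{ap1}\\
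|\partial^\alpha(z-z^\sharp)|&\le C\omega^me^{C\omega^2(t-s)}&&\text{for }|\alpha|\le N.\label{ap2}
\end{align}
\end{proposition}

\begin{proof}
Take $s=0$ and $M=3m+1$. Let $z^\sharp$ be the solution whose initial value is the mollification of $z(0)$ at scale $\omega^m$. Then $\|z^\sharp(0)\|_{C^1}\le\omega$ and $\|z^\sharp(0)\|_{C^M}\le C\omega^{-mM}$. By \eqref{damp}, $\|z^\sharp(t)\|_{C^1}\le C\omega$ for all $t$, and $\|z^\sharp(t)\|_{C^M}\le C\omega$ for $t\ge\omega^{-1}$.

Fix $t_0\ge\omega^{-1}$ and put
\[ Y(t)=\sup_{t_0\le r\le t}\ \sum_{k\le M}(1+r-t_0)^{k/2}\|\dx^kz^\sharp(r)\|_{L^\infty}. \]
While $Y(t)$ is small, Lemma \ref{bern} applies to $g=z^\sharp$ with $V=0$, $\theta=0$ and $CY(t)$ in place of $\omega$. It gives $Y(t)\le C\omega\exp(CY(t)^2(t-t_0))$. By continuity, $Y(t)\le C\omega$ for $t-t_0\le c\omega^{-2}$. Choosing $t_0=t-\min(t/2,c\omega^{-2})$, we obtain
\begin{equation}\label{ap3}
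|\dx^kz^\sharp|\le C\omega(t^{-1/2}+\omega)^k\qquad\text{for }k\le M,\ t\ge2\omega^{-1}.
\end{equation}
Lemma \ref{time}, applied to $g=z^\sharp/\omega$ from time $\omega^{-2}/2$, gives \eqref{ap1}.

The difference $f=z-z^\sharp$ satisfies, with $\cL$ the operator attached to $z$,
\begin{equation}\label{diff}
(\cL f)_i=-\big(\lambda_i(z)-\lambda_i(z^\sharp)\big)\dx z_i^\sharp-\big(a_i(z)-a_i(z^\sharp)\big)(z_i^\sharp-z_{i'}^\sharp)=:(Bf)_i,
\end{equation}
where $|B|\le C(|\dx z^\sharp|+|\hat z^\sharp|)$. We have $\dt\hat z^\sharp+(a_1+a_2)(z^\sharp)\,\hat z^\sharp=O(|\dx z^\sharp|)$. Together with \eqref{ap3}, this gives
\[ \int_0^t\|B\|_{L^\infty}\le C\omega+C\int_0^t\|\dx z^\sharp\|_{L^\infty}\le C(1+\omega^2t). \]
By \eqref{sq} and Lemma \ref{comp} applied to $f^2$, $\|f(t)\|_{L^\infty}\le C\omega^me^{C\omega^2t}$. After time $\omega^{-1}$, both $f$ and the coefficients of \eqref{diff} are bounded in $C^N$, and $|B|+|\dx\lambda_i|\le C\omega$. So \eqref{D1}, started at that time, gives \eqref{ap2} for space derivatives. Time derivatives are then read off \eqref{diff}.
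\end{proof}

From now on $z$ is the solution with data $(q_0,v_0)$, and $\|(q_0,v_0)\|_{C^1}\le\varepsilon_0$.

\begin{corollary}\label{unif}
Suppose that $\|z(0)\|_{C^N}\le K_0$ and $\|z(t)\|_{L^\infty}\le K_0(1+t)^{-\gamma}$, with $N\ge1$ and $0<\gamma\le\frac12$. Then for $|\alpha|\le N$,
\begin{equation}\label{un1}
|\partial^\alpha z|\le K(1+t)^{-\gamma(1+[\alpha])},\qquad|\partial^\alpha\hat z|\le K(1+t)^{-\gamma(2+[\alpha])}.
\end{equation}
Moreover,
\begin{equation}\label{un2}
|\hat z+\ell\,\dx z_i|+|J-\beta q^2+\nu\,\dx q|\le K(1+t)^{-3\gamma}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{damp} on $[t/2,t]$ with $m=1$, $\|z(t)\|_{C^1}\le\varepsilon_N$ for $t\ge K$. Lemma \ref{glob} then gives $\|z(t)\|_{C^N}\le K$ for all $t$, and a second use of \eqref{damp} gives $\|z(t)\|_{C^N}\le K(1+t)^{-\gamma}$. This proves \eqref{un1} for bounded times. For large $t$, apply Proposition \ref{approx} with $m=2N+2$, $\omega=K_1t^{-\gamma}$ and $s=t-\omega^{-2}\ge t/2$, where $K_1$ is large.

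By \eqref{un1}, the quantities $\dt z$, $\dx\hat z$, $|z||\dx z|$, $|z|\hat z$ and $|z|^3$ are $O((1+t)^{-3\gamma})$. Modulo these, the first equation of \eqref{z} reads $\hat z=-\ell\dx z_1$. Likewise $\dx z_1=\dx z_2=\dx q$ and $J=\beta q^2-\lambda_2^0\pi_2^0\hat z$. Since $\lambda_2^0\pi_2^0\ell=-\nu$, \eqref{un2} follows.
\end{proof}

\section{Proof of the decay criterion (Theorem \ref{decay})}\label{s5}

Define $\Phi$ by $\dx\Phi=q$, $\dt\Phi=-J$ and $\Phi(0,0)=0$. It is of class $C^2$. Let $\Phi_0=\Phi(\cdot,0)$, so that $\psi_0=e^{\kappa\Phi_0}$.

\subsection{A first decay estimate}

\begin{lemma}\label{rough}
If $\beta\ne0$, then $t|z(x,t)|^2\le C\big(1+\operatorname{osc}_{[y_1,y_2]}\Phi_0\big)$. For any $\beta$, if $|\Phi_0|\le D$ on $\R$, then $t|z|^2\le K$.
\end{lemma}

\begin{proof}
Let $H(\zeta)=-\zeta\,\frac{\lambda_1-\lambda_2}{a_1+a_2}(\zeta,\zeta)$, so that $H'(0)=-\ell$. Let $\Psi=(\Phi+H(z_1),\Phi)$. Then $\cL\Psi=Q(z)$, where
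\[ Q_1=\lambda_1q-J+a_1H(z_1)-a_1H'(z_1)\hat z,\qquad Q_2=\lambda_2q-J-a_2H(z_1). \]
At $z=(\zeta,\zeta)$ the choice of $H$ gives $Q_1=Q_2$. By Lemma \ref{normal} their common value is
\[ \pi_1Q_1+\pi_2Q_2=\zeta J_*'(\zeta)-J_*(\zeta)=\beta\zeta^2+O(\zeta^3). \]
Also $\partial_{z_2}Q_1(0)=(\lambda_1^0-\lambda_2^0)\pi_2^0-\ell a_1^0=0$ and $\partial_{z_2}Q_2(0)=0$. Hence $Q_i=\beta z_1^2+O(|z||\hat z|+|z|^3)$.

Let $\beta'=|\beta|/2$ if $\beta\ne0$, and $\beta'=1$ otherwise. Set $\Theta^\pm=\pm\Psi+C_0z^2$. By \eqref{sq}, for $C_0$ large and then $\varepsilon_0$ small,
\begin{equation}\label{Th}
(\cL\Theta^\pm)_i\le(\pm\beta+\beta')z_1^2-\hat z^2.
\end{equation}
Since $\hat\Theta^\pm=\mp\ell z_1+O(|z|^2)$, the right-hand side is at most $C(\hat\Theta^\pm)^2-\frac14|z|^2$. For any pair $\Theta$ and any $\mu>0$,
\[ (\cL e^{\mu\Theta})_i=e^{\mu\Theta_i}\big(\mu(\cL\Theta)_i-a_i(e^{-\xi}-1+\xi)\big),\qquad\xi=\mu(\Theta_i-\Theta_{i'}), \]
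and $e^{-\xi}-1+\xi\ge\xi^2/4$ for $|\xi|\le1$. Taking $\mu$ large and then $\varepsilon_0$ small, we obtain
\begin{equation}\label{expT}
\cL e^{\mu\Theta^\pm}\le-\tfrac\mu4|z|^2e^{\mu\Theta^\pm}\le0.
\end{equation}
As $\Theta_i^\pm=\pm\Phi+O(1)$, Lemma \ref{comp} yields
\begin{equation}\label{maxPhi}
\min_{[y_1,y_2]}\Phi_0-C\le\Phi(x,t)\le\max_{[y_1,y_2]}\Phi_0+C.
\end{equation}
Finally, $\cL(tz^2)\le z^2$ by \eqref{sq}. If $\beta\ne0$, choose the sign with $\pm\beta<0$. By \eqref{Th}, $\cL(\Theta^\pm+ctz^2)\le0$ for small $c$, and the first claim follows from Lemma \ref{comp} and \eqref{maxPhi}. If $|\Phi_0|\le D$, then $\Theta^+$ is bounded by \eqref{maxPhi}. So \eqref{expT} gives $\cL(e^{\mu\Theta^+}+tz^2/K)\le0$, which proves the second claim.
\end{proof}

\subsection{End of the proof of Theorem \ref{decay}}

\begin{proof}
Here $\beta\ne0$. Let $G_t$ be the kernel of $e^{\nu t\dx^2}$, and let $\psi=e^{\kappa\Phi}$.

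\step{1}{Comparison with the heat equation.}
Suppose that $\|z(t)\|_{L^\infty}\le K(1+t)^{-2/5}$. Since $\nu\kappa=-\beta$,
\[ \dt\psi-\nu\dx^2\psi=V\psi,\qquad V=-\kappa(J-\beta q^2+\nu\dx q). \]
By \eqref{un2}, $|V|\le K(1+t)^{-6/5}$, which is integrable in time. As $\psi$ grows at most exponentially in $x$, the parabolic maximum principle gives
\begin{equation}\label{heat}
K^{-1}\,G_t*\psi_0\le\psi(\cdot,t)\le K\,G_t*\psi_0.
\end{equation}

\step{2}{Proof that (i) implies (ii).}
Since $\log\psi_0$ is Lipschitz, $\psi_0(x)$ is comparable to $\int_{x-1}^{x+1}\psi_0$. Iterating the doubling inequality therefore gives $|\Phi_0(x)-\Phi_0(y)|\le K\log(2+|x-y|)$. By Lemma \ref{rough}, $t|z|^2\le K\log(2+t)$, so Step 1 applies. We have $|\dx G_r|\le Cr^{-1/2}G_{2r}$, and $G_{2(t-s)}*G_s\le\sqrt2\,G_{2t}$ for $0<s<t$. Duhamel's formula and \eqref{heat} give
\[ |\dx\psi|\le K\Big(t^{-1/2}+\int_0^t\frac{ds}{(t-s)^{1/2}(1+s)^{6/5}}\Big)G_{2t}*\psi_0\le Kt^{-1/2}\,G_{2t}*\psi_0. \]
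Summing over dyadic annuli and using (i), both $G_{2t}*\psi_0(x)$ and $G_t*\psi_0(x)$ are comparable to the mean of $\psi_0$ on $[x-\sqrt t,x+\sqrt t]$. Hence $|\kappa q|=|\dx\psi|/\psi\le Kt^{-1/2}$. Since $|\hat z|\le K(1+t)^{-4/5}$ by \eqref{un1}, and $|z|\le C(|q|+|\hat z|)$, we obtain (ii).

\step{3}{Proof that (ii) implies (i).}
Step 1 applies again, and \eqref{un1} with $\gamma=\frac12$ gives $|\dt\log\psi|=|\kappa J|\le K/(1+t)$. Fix $x$ and $r>0$, and write $t=r^2$ and $I(s)=G_s*\psi_0(x)$. By \eqref{heat}, $I(t)\le K\eta^{-K}I(\eta t)$ for $\eta\in(0,1)$. Splitting the convolution at distance $r$ from $x$ gives
\[ I(\eta t)\le\frac{C}{r\sqrt\eta}\int_{x-r}^{x+r}\psi_0+\frac1{\sqrt\eta}\,e^{-\frac{1-\eta}{4\nu\eta}}I(t). \]
For $\eta$ small, depending only on $K$, the last term can be absorbed. Thus $\int_{x-2r}^{x+2r}\psi_0\le CrI(t)\le K\int_{x-r}^{x+r}\psi_0$.
\end{proof}

\section{Proof of the nonlinear localisation (Theorem \ref{main})}\label{s6}

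Apart from smallness in $C^1$, this section uses only the bounds
\[ \|z(0)\|_{C^N}\le K_0,\qquad\|z(t)\|_{L^\infty}\le K_0(1+t)^{-1/2}. \]
The second one comes from Theorem \ref{decay} if $\beta\ne0$, and from Lemma \ref{rough} if $\beta=0$. So Corollary \ref{unif} holds with $\gamma=\frac12$.

We write $\cM=\cM_z$. In the notation of Lemma \ref{char}, the system $\cM f=S$ has $B_{ii}=-\tilde a_i-c_*\hat z$. That lemma applies by \eqref{un1}. Moreover $B_{ii}+|\dx\lambda_i|\le-3b$ at all times, since $\varepsilon_0$ is small.

\subsection{The linear flow in $L^1$}

\begin{lemma}\label{L1}
If $f$ is of class $C^1$ with compact support in $\R\times[s,t]$ and $\cM f=S$, then
\[ \|f(t)\|_{L^1_\theta}\le K\|f(s)\|_{L^1_\theta}+K\int_s^t\|S(r)\|_{L^1_\theta}\,dr. \]
\end{lemma}

\begin{proof}
Let $c'=(k_1-k_2)/(2a_1^0)$ and
\[ \phi_1=e^{-\theta x}(\tilde a_2+c'\hat z+\lambda_2^0\theta),\qquad\phi_2=e^{-\theta x}\tilde a_1. \]
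Both weights are comparable to $e^{-\theta x}$. Since $\tilde a_i>0$, \eqref{M} gives
\[ \frac d{dt}\sum_i\int\phi_i|f_i|\le\sum_i\int\big(R_i|f_i|+\phi_i|S_i|\big),\qquad R_i=\dt\phi_i+\dx(\lambda_i\phi_i)-(\tilde a_i+c_*\hat z)\phi_i+\tilde a_{i'}\phi_{i'}. \]
We compute $e^{\theta x}R_i$ modulo terms bounded by
\[ \mathcal E(t)=C\theta^2+K|\theta|(1+t)^{-1/2}+K(1+t)^{-3/2}, \]
where $C$ depends only on the system. By \eqref{un1} we may discard $\dt z$, $\dx\hat z$, $|z|\hat z$ and $|z||\dx z|$. By \eqref{un2} we may replace $\dx z_i$ by $-\hat z/\ell$, so that $\dx(\lambda_i\tilde a_{i'})\equiv(k_i-c_*a_i^0)\hat z$. We find
\begin{align*}
e^{\theta x}R_1&\equiv(k_1-c_*/\tau-a_1^0c')\,\hat z-(\lambda_1^0a_2^0+\lambda_2^0a_1^0)\,\theta,\\
e^{\theta x}R_2&\equiv(k_2-c_*/\tau+a_1^0c')\,\hat z.
\end{align*}
All three coefficients vanish, by \eqref{cstar} and Lemma \ref{normal}. Hence $R_i\le C\mathcal E\phi_i$. By Young's inequality $\int_s^t\mathcal E\le C\theta^2(t-s)+K$. Gronwall's lemma concludes, provided $A$ is large in terms of the system.
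\end{proof}

\subsection{Pointwise estimates with an exponential weight}

\begin{proposition}\label{key}
Fix $(x,T)$, with feet $y_1,y_2$. Let $f^0\in C^N(\R)$ have compact support in $(y_1-1,y_2+1)$, and let $f$ solve $\cM f=0$ with $f(0)=f^0$. Then for $|\alpha|\le N$ and $|\theta|\le\theta_0$,
\begin{equation}\label{keyest}
|\partial^\alpha f(x,T)|\le\frac{Ke^{(A+1)\theta^2T}}{(1+T)^{(1+[\alpha])/2}}\int e^{\theta(x-y)}|f^0(y)|\,dy+Ke^{-bT}\sum_i|f^0|_{|\alpha|}(y_i),
\end{equation}
where $K$ does not depend on $x$, $T$, $\theta$ or $f^0$.
\end{proposition}

\begin{proof}
Normalise $\|f^0\|_{L^1_\theta}=1$. By Lemma \ref{L1}, $\|f(t)\|_{L^1_\theta}\le K$. For bounded $T$, \eqref{keyest} follows from \eqref{D2} and the equation. So let $T$ be large, and set
\[ \epsilon=T^{-N-1},\qquad M=3N+1. \]

\step{1}{The rough part of $f$ decays exponentially.}
Split $f=f^{\rm s}+f^{\rm r}$, where
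\[ D_if_i^{\rm s}=B_{ii}f_i^{\rm s},\quad f^{\rm s}(0)=f^0,\qquad\qquad D_if_i^{\rm r}=B_{ii}f_i^{\rm r}+\tilde a_if_{i'},\quad f^{\rm r}(0)=0. \]
A solution of a scalar equation $D_iP=BP+S$ satisfies
\[ \frac d{dt}\|P\|_{L^1_\theta}\le\sup(B+\dx\lambda_i+b)\,\|P\|_{L^1_\theta}+\|S\|_{L^1_\theta}. \]
Hence $\|f^{\rm s}(t)\|_{L^1_\theta}\le2e^{-2bt}$ and $\|f^{\rm r}(t)\|_{L^1_\theta}\le K$. The function $P_i=\dx f_i^{\rm r}-\tilde a_i(\lambda_i-\lambda_{i'})^{-1}f_{i'}$ satisfies
\[ D_iP_i=(B_{ii}-\dx\lambda_i)P_i+O(|f|+|f^{\rm r}|),\qquad|P_i(0)|\le C|f^0|. \]
The same inequality thus gives $\|\dx f^{\rm r}(t)\|_{L^1_\theta}\le K$.

\step{2}{A smooth approximation of $f$.}
Apply Proposition \ref{approx} with $s=T/8$, $m=6N+10$ and $\omega=K_1T^{-1/2}$, where $K_1$ is large. On $[T/4,T]$ the solution $z^\sharp$ satisfies \eqref{ap1}, and
\begin{equation}\label{close}
|\partial^\alpha(z-z^\sharp)|\le KT^{-2}\epsilon^3\qquad\text{for }|\alpha|\le N.
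\end{equation}
Let $g$ solve $\cM_{z^\sharp}g=0$ on $[T/4,T]$, with $g(T/4)$ the mollification of $f(T/4)$ at scale $\epsilon$. It is smooth, and supported in an interval of length $CT$. By Step 1,
\[ \|(f-g)(T/4)\|_{L^1_\theta}\le K\epsilon,\qquad\|g(T/4)\|_{C^k_\theta}\le K\epsilon^{-k-1}\quad(k\le M). \]
By \eqref{ap1}, Lemma \ref{bern} applies to $g$, with coefficients $\lambda_i(z^\sharp)$, $\tilde a_i(z^\sharp)$ and $V=c_*\hat z^\sharp$. For $T/4\le s\le t\le T$, $1\le j\le M$ and $k\le j$, it gives
\begin{equation}\label{gb}
\|\dx^kg(t)\|_{L^\infty_\theta}\le K(1+t-s)^{-k/2}\|g(s)\|_{C^j_\theta}.
\end{equation}
In particular $\|g(t)\|_{C^1_\theta}\le K\epsilon^{-2}$. Since $\cM g=(\cM_z-\cM_{z^\sharp})g$, \eqref{close} and the size of the support give $\|\cM g\|_{L^1_\theta}\le K\epsilon/T$. By Lemma \ref{L1},
\begin{equation}\label{fg}
\|(f-g)(t)\|_{L^1_\theta}\le K\epsilon,\qquad\|g(t)\|_{L^1_\theta}\le K\qquad\text{on }[T/4,T].
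\end{equation}

\step{3}{Decay of $g$ and of its derivatives.}
Let $Y(t)=\|g(t)\|_{C^M_\theta}$. By \eqref{D2} for $\cM_{z^\sharp}$ at order $M$, and by \eqref{fg},
\[ Y(t)\le Ke^{-b(t-T/4)}\epsilon^{-M-1}+K\le K\qquad\text{on }[T/3,T]. \]
The inequality $\|\varphi\|_{L^\infty}^2\le\|\varphi\|_{L^1}\|\varphi'\|_{L^\infty}$, applied to $g_i/W$, gives $\|g\|_{L^\infty_\theta}\le K\|\dx g\|_{L^\infty_\theta}^{1/2}+K|\theta|$. With \eqref{gb} and $Y\le K$, we obtain
\[ Y(t)\le K\big((t-s)^{-1/2}Y(s)\big)^{1/2}+K|\theta|\qquad\text{for }T/3\le s<t\le T. \]
Let $Z=\sup_{0<r\le T/6}\sqrt r\,Y(T/3+r)$. Taking $t=T/3+r$ and $s=T/3+r/2$ gives $Z\le K\sqrt Z+K|\theta|\sqrt T$. Hence
\[ Y(T/2)\le K\Lambda,\qquad\text{where }\Lambda=T^{-1/2}+|\theta|. \]
By \eqref{gb}, $|\dx^kg|\le K\Lambda T^{-k/2}W$ on $[3T/4,T]$ for $k\le M$. Lemma \ref{time}, applied to $g/\Lambda$, gives
\begin{equation}\label{gT}
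|\partial^\alpha g(x,T)|\le K\Lambda T^{-[\alpha]/2}W(x,T)\qquad\text{for }|\alpha|\le N.
\end{equation}

\step{4}{Return to $f$.}
Let $\chi(t)$ be smooth, equal to $0$ for $t\le T/2$ and to $1$ for $t\ge T/2+1$. The pair $d=f-\chi g$ has initial value $f^0$ and solves
\[ \cM d=S:=-\chi'g-\chi(\cM_z-\cM_{z^\sharp})g. \]
By \eqref{close}, \eqref{fg} and $Y\le K$, the quantity $\|d\|_{L^1_\theta}+\|S\|_{L^1_\theta}+\|S\|_{C^N_\theta}$ is at most $K$ on $[0,T]$, and at most $K\epsilon$ on $[T/2+1,T]$. So \eqref{D2}, started at time $0$, gives
\[ |\partial^\alpha d(x,T)|\le K\epsilon W(x,T)+Ke^{-2bT}\sum_i|f^0|_{|\alpha|}(y_i) \]
for space derivatives of order at most $N$. The equation extends this to all $|\alpha|\le N$, because the derivatives of $S$ of order less than $N$ are $O(\epsilon W)$ at $(x,T)$, by \eqref{close} and \eqref{gT}. We add \eqref{gT}, and note that $\epsilon\le T^{-(1+[\alpha])/2}$ and $\Lambda\le2T^{-1/2}e^{\theta^2T}$. This gives \eqref{keyest}.
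\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

\begin{proof}
Fix $(x,T)$, $\alpha$ and a component $j$. By \eqref{keyest}, the linear form $f^0\mapsto\partial^\alpha f_j(x,T)$ is dominated by a sum of two seminorms. By the Hahn-Banach theorem it is the sum of two forms, each dominated by one of them:
\[ \partial^\alpha f_j(x,T)=\int\Gamma(y)\cdot f^0(y)\,dy+\mathcal B(f^0), \]
where
\[ |\Gamma(y)|\le\frac{Ke^{\theta(x-y)+(A+1)\theta^2T}}{(1+T)^{(1+[\alpha])/2}},\qquad|\mathcal B(f^0)|\le Ke^{-bT}\sum_i|f^0|_{|\alpha|}(y_i). \]
Testing with $f^0$ vanishing near $y_1$ and $y_2$ shows that $\Gamma$ does not depend on $\theta$. By finite speed of propagation it vanishes outside $[y_1,y_2]$. For almost every $y$ the bound on $\Gamma$ holds for all rational $\theta$ with $|\theta|\le\theta_0$, hence for all $|\theta|\le\theta_0$.

On $[y_1,y_2]$ we have $|x-y|\le CT$. So we may take $\theta=-2a(x-y)/(1+T)$, where $a\le1/(4A+4)$ is small and depends only on the system. This gives
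\[ |\Gamma(y)|\le K(1+T)^{-(1+[\alpha])/2}\,e^{-a\frac{(x-y)^2}{1+T}}. \]
Now let $f^0$ coincide with $z(0)$ near $[y_1,y_2]$. Since $\cM z=0$, we have $f=z$ near $(x,T)$. As $|z(0)|_k\le Kw_k$ pointwise, this proves \eqref{est} with $z$ in place of $(q,v)$ on the left.

Finally, $(q,v)=\mathcal A(z)z$ for a smooth matrix $\mathcal A$, and $|\partial^\alpha\mathcal A(z)|\le K(1+t)^{-[\alpha]/2}$ by \eqref{un1}. Leibniz's rule gives \eqref{est}.
\end{proof}

\section{Proof of the failure for infinite mass (Proposition \ref{fail})}\label{s7}

\begin{proof}
If $q_0\in L^1$, Theorem \ref{main} applies. Suppose that $q_0\notin L^1$ and that \eqref{est} holds for $k+n\le1$. Set
\[ F(x,s)=(1+s)^{-1/2}\int_\R e^{-a\frac{(x-y)^2}{1+s}}|q_0(y)|\,dy. \]
We have $|\hat z|\le C(|\dt z|+|\dx z|)$ by \eqref{z}, and $\dx J=-\dt q$. So at time $s$,
\begin{equation}\label{ass}
|z|\le K(F+e^{-bs}),\qquad|\hat z|\le K\Big(\frac F{\sqrt{1+s}}+e^{-bs}\Big),\qquad|\dx J|\le K\Big(\frac F{1+s}+e^{-bs}\Big).
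\end{equation}
For large $R$ let $t=R^2-1$, $\mu=\int_{-R}^R|q_0|$ and $\xi=\mu^{1/4}R$. Then $\mu\to\infty$ as $R\to\infty$. The region $|y|\ge R$ contributes at most $K/R$ to $F$. Hence $F(\cdot,t)\le K\mu/R$ and, for $s\le t$,
\[ F(\pm\xi,s)\le\frac KR+\frac{\mu}{\sqrt{1+s}}\,e^{-\frac{a\xi^2}{4(1+s)}}\le\frac KR+\frac{K\mu}{\xi}e^{-a\sqrt\mu/8}\le\frac KR. \]
Since $J=J_*(q)+O(|\hat z|)$, \eqref{ass} gives $|J(\pm\xi,s)|\le KR^{-1}(1+s)^{-1/2}+Ke^{-bs}$. The total flux through $\pm\xi$ during $[0,t]$ is therefore at most $K$. As $q_0$ has constant sign,
\[ \int_{-\xi}^\xi|q(x,t)|\,dx\ge\mu-K. \]
On the other hand, integrating the bound on $\dx J$ from $\xi$ gives $|J(x,t)|\le K\mu^{5/4}R^{-2}$ for $|x|\le\xi$. Since $\beta\ne0$, we have $q^2\le C(|J|+|\hat z|)\le K\mu^{5/4}R^{-2}$ there. Thus $\int_{-\xi}^\xi|q(x,t)|\,dx\le K\mu^{7/8}$, which is a contradiction for large $R$.
\end{proof}

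All the proofs were written for \eqref{gen}, so Theorem \ref{general} is proved as well.

\end{document}
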